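# Exponential advantage of molecule impact for mass transfer in the Frenkel-Kontorova chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecule of $K$ atoms strikes the free end of a Frenkel-Kontorova chain with Morse bonds of stiffness $\alpha$. Simulations at $\alpha=4$ have shown that molecules with $1<K<10$ initiate crowdions more easily than one atom, with an energy gain of up to about four. We prove an asymptotic threshold law for this model at large $\alpha$. In units of the bond energy, the least energy that promptly drives a chain atom over the substrate barrier is $(1+o(1))\frac K2e^{\alpha/K}$, uniformly for $K\le\alpha/(4\ln\alpha)$. For a single atom the law holds for every fixed observation time. Consequently, all molecules with $2\le K\le e^\alpha/(2\alpha^4)$ are more efficient than one atom. The best molecule needs an energy of order $\alpha$, so the maximal gain is of order $e^\alpha/\alpha$.

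## I. Introduction

A particle hitting a crystal along a close-packed row can push an extra atom into that row. The resulting defect, a crowdion or anti-kink, carries mass below the surface. A basic question for surface treatment is how the energy needed for this depends on the projectile.

Moradi Marjaneh et al. [1] studied this question numerically in a Frenkel-Kontorova chain with Morse stiffness $\alpha=4$ and two substrate amplitudes. Molecules with $1<K<10$ atoms needed less total energy than one atom, and the gain for a dimer was 4.4 or 2.7. They attributed the effect to a match between the molecule length and the crowdion width. Related simulations concern supersonic $N$-crowdions, in which $N$ atoms move at once [2,3], and molecule impact on platinum [4]. We know of no formula for the threshold as a function of $K$, and of no proof of the molecular advantage.

Several ideas used below are older. Collision sequences in atomic rows have long been modelled by hard spheres with an energy-dependent diameter [5–7]. For a single atom, that picture already suggests an energy scale exponential in the stiffness. The logarithmic phase shift of a collision with exponential repulsion is known from the Toda lattice [8]. Supersonic kinks have been interpreted as bound groups of acoustic solitons whose displacements add up to one period [9,10]; see also [11]. The hard-sphere limit is rigorous for solitary waves in chains without a substrate [12,13].

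Here we control the impact problem itself, through exponentially many collisions, and deduce the threshold law. The advantage of molecules turns out to be unbounded, both in the energy gain and in the range of efficient sizes.

Section II specifies the model. Section III states the results, Sec. IV proves them, and Sec. V concludes.

## II. The model and impact setup

### A. 1D model

We use the model of [1] with a semi-infinite chain. The atomic mass, bond energy and lattice period equal 1. Molecule atoms have indices $1-K\le n\le0$, and chain atoms have $n\ge1$. Atom $n$ is at $x_n=n-1+u_n$. The Hamiltonian is

$$H=\sum_n\Big[\tfrac12\dot u_n^2+\Phi(q_n)+W(x_n)\Big],\qquad q_n=\alpha(u_n-u_{n+1}). \tag{1}$$

Here $\Phi(q)=(e^q-1)^2$ is the Morse potential. The substrate is $W(x)=A(1-\cos2\pi x)$ for $x>0$ and $W=0$ otherwise. The amplitude $A>0$ is arbitrary and fixed.

Put $\tau=\alpha t$, $y_n=\alpha u_n$ and $v_n=y_n'=\dot u_n$, where a prime on a dynamical variable means $d/d\tau$. Then

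$$y_n''=f(q_{n-1})-f(q_n)+g_n,\qquad f(q)=\frac{d\Phi}{dq}=2e^{2q}-2e^q, \tag{2}$$

with $g_n=-\alpha^{-1}(dW/dx)(x_n)$. The first term is absent for the leftmost atom. For large $\alpha$ we have $|g_n|\le1$, and also $|g_n|\le|y_n|$ for chain atoms.

### B. Initial conditions

As in [1], the chain starts at rest with $u_n=0$, and the molecule starts with $u_n=-4$, $\dot u_n=V>0$. We assign the time $t=-4/V$ to this state, so that free flight would bring the molecule to bonding distance at $t=0$. The impact energy is $E_0=KV^2/2$, and $E_0\le H\le E_0+1$. The forces are locally Lipschitz in $\ell^2$, and energy conservation makes the solution global.

### C. Threshold energy

A crowdion can enter the chain only if some chain atom leaves its well. For an observation time $T$ we define

$$E_K(T)=\inf\{E_0:\ u_n(t)>\tfrac12\ \text{for some } n\ge1,\ t\le T\}. \tag{3}$$

This quantity does not increase with $T$. A lower bound on it also applies to any stricter criterion of crowdion initiation within that time.

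## III. Molecule bombardment

All limits refer to $\alpha\to\infty$.

**Theorem 1 (threshold law).** Uniformly in $K\ge1$ and $T\ge4/\alpha^2$,

$$E_K(T)\le(1+o(1))\,\frac K2\max\{e^{\alpha/K},\alpha^4\}. \tag{4}$$

If also $\alpha T\to0$, then, uniformly for $1\le K\le\alpha/(4\ln\alpha)$,

$$E_K(T)=(1+o(1))\,\frac K2\,e^{\alpha/K}. \tag{5}$$

The window in Eq. (5) is short compared with a bond vibration, although for fixed $K$ the pulse crosses exponentially many sites during it. To compare molecules with an atom fairly, we must also exclude a delayed crossing caused by the atom's oscillating wake.

**Theorem 2 (single atom).** For every fixed $T>0$,

$$E_1(T)=(1+o(1))\,\tfrac12e^{\alpha}. \tag{6}$$

**Theorem 3 (best molecule).** For all $\alpha$, $K$ and $T$, including $T=\infty$,

$$E_K(T)\ge\tfrac12\alpha\sqrt A-A-1. \tag{7}$$

For fixed $T>0$ and large $\alpha$, a molecule of $K=\lceil3\alpha\rceil$ atoms with a suitable energy $E_0\le C(A,T)\,\alpha$ displaces a chain atom by more than a full period by time $T$.

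Dividing Eq. (6) by these bounds gives the comparison.

**Corollary.** Fix $T>0$ and let $\alpha$ be large.

1. For $2\le K\le\alpha/(4\ln\alpha)$, the gain $E_1(T)/E_K(T)$ is at least $(1-o(1))\,e^{\alpha(1-1/K)}/K$.
2. $E_K(T)<E_1(T)$ for all $2\le K\le e^\alpha/(2\alpha^4)$.
3. The supremum of the gain over $K$ lies between two positive multiples of $e^\alpha/\alpha$, with constants depending only on $A$ and $T$.

The mechanism behind Eq. (5) is simple. A fast atom advances by $\alpha^{-1}\ln V$ before it hands its velocity to its neighbor. A molecule sends $K$ such pushes down the chain, so each atom advances by $K\alpha^{-1}\ln V$. Displacement is thus linear in the number of atoms but only logarithmic in their speed. Setting it equal to $1/2$ gives Eq. (5).

Setting it equal to 1 gives a complete supersonic $K$-crowdion, with

$$E_0=\tfrac K2e^{2\alpha/K},\qquad V_{\rm kink}=Ke^{\alpha/K}. \tag{8}$$

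Section IV C shows that, for fixed $K$, this crowdion crosses exponentially many sites and leaves the atoms almost at rest at the bottoms of the next wells. For $K\ge3$ its energy is exponentially smaller than (6). The exponential advantage therefore survives if the molecule must create a complete crowdion while the atom need only cause a barrier crossing.

The theorems make no claim at $\alpha=4$, but a rough comparison is possible. There Eq. (5) gives a dimer gain of $e^2/2\approx3.7$, between the values 2.7 and 4.4 of [1]. Equation (8) gives a 2-crowdion speed of 14.8, while the highest selected speeds in [1] are 13.2 and 13.1. The absolute thresholds are not accurate at this stiffness: $E_2\approx7.4$ lies below the crowdion energies reported in [1].

## IV. Crowdions in 1D chain

In Secs. IV A–C, the constant $C$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $K$.

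### A. Reference motion

Let

$$\Lambda=\ln V,\qquad h=\Lambda/V.$$

Define a hard-rod motion $Y_n(\tau)$ that starts as $Y_n=V\tau$ for $n\le0$ and $Y_n=0$ for $n\ge1$. Neighbors exchange velocities when $Q_n=Y_n-Y_{n+1}$ reaches $\Lambda$. Every velocity is then $0$ or $V$, and the motion is explicit:

- Chain atom $n$ moves when $\tau/h\in[n+2j,\,n+2j+1]$, $0\le j<K$.
- Molecule atom $-i$ moves until $\tau/h=i+1$, and again when $\tau/h\in[i+2j,\,i+2j+1]$, $1\le j<K-i$.

Indeed, with these rules each $Q_n$ is, for $\tau\ge0$, a sum of nonoverlapping triangular peaks of height $\Lambda$ and half-width $h$. Velocities are exchanged exactly at their tops. Collisions occur at multiples of $h$, and adjacent bonds never collide simultaneously. Also,

$$Y_n\le K\Lambda,\qquad Y_1(\tau)\ge\min\{K\Lambda,\ V(\tau-h)/2\}. \tag{9}$$

We call the times $\tau_k=(k+\frac12)h$, $k\ge0$, *sections*, and the intervals between them *steps*. Put $\sigma_n=Q_n'/V\in\{0,\pm1\}$. Near a section, define corrected velocities and errors by

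$$p_n=v_n+\frac{\sigma_n\Phi(q_n)-\sigma_{n-1}\Phi(q_{n-1})}{V},\qquad \xi_n=y_n-Y_n,\qquad \eta_n=p_n-Y_n'. \tag{10}$$

The correction accounts for the impulse exchanged in the tails of collisions.

### B. One step

**Lemma 1.** Let $V$ be sufficiently large. Suppose the atoms $n\ge n_0$ obey Eq. (2) with a free left end and arbitrary forces $|g_n|\le2$, and that $n_0$ does not split a pair colliding in the given step. Suppose $|\xi_n|,|\eta_n|\le1$ at the start of the step, and end the step at any time within $1/V$ of the next section.

Then, up to $O(h)$, the two atoms of each colliding pair have exchanged their errors $(\xi,\eta)$, and all other errors are unchanged. Throughout the step, no $y_n$ exceeds its final value by more than $Ch$.

*Proof.* Measure $\tau$ from the start of the step, and put

$$s=V(\tau-h/2),\qquad \mu=e^{2|s|}.$$

Then $1\le\mu\le e^2V$ and $\int\mu\,d\tau\le C$. A colliding bond has $Q_n=\Lambda-|s|$. Any other bond has either $Q_n=|s|$ or $Q_n=0$ on each half of the step.

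*Positions.* We work as long as $\sup_n|y_n-Y_n|\le3$. Every noncolliding bond then has $|f(q_n)|\le C\mu$, so its impulse is $O(1)$. Initially $\Phi(q_n)=O(V)$, and hence $v_n=Y_n'+O(1)$. An atom outside the colliding pairs therefore satisfies

$$v_n=Y_n'+O(1),\qquad y_n=Y_n+\xi_n+O(h). \tag{11}$$

Here and in Eq. (13), $\xi$ denotes the initial errors.

For a colliding pair $(n,n+1)$ write

$$q=q_n,\quad w=q',\quad F=f(q_{n-1})+g_n,\quad G=f(q_{n+1})-g_{n+1}.$$

Then $w'=-4e^{2q}+r$, where $r=4e^q+F+G$. We have $|F|+|G|\le C\mu$ and $e^q\le CVe^{-|s|}$, so $|r|\le CV$ and $\int|r|\,d\tau\le C$.

Define $\Omega>0$ and $\theta$ by $w=-\Omega\tanh\theta$ and $2e^q=\Omega/\cosh\theta$. Differentiation gives

$$\Omega'=-r\tanh\theta,\qquad \theta'=\Omega-r/\Omega. \tag{12}$$

Thus $\Omega=V+O(1)$ and $\theta'=V+O(1)$. Initially $\theta<0$ and $q=\Lambda+\theta+O(1/V)$, so

$$\theta=s+\xi_n-\xi_{n+1}+O(h).$$

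Moreover, $v_n+v_{n+1}=V+O(1)$. Measure positions from $Y_{n+1}(0)$. Combining the center-of-mass motion with $q=\ln\Omega-\ln(2\cosh\theta)$ gives

$$\begin{aligned}y_n&=\Lambda-\tfrac12\ln\big(e^{-2(s+\xi_n)}+e^{-2\xi_{n+1}}\big)+O(h),\\ y_{n+1}&=\tfrac12\ln\big(e^{2(s+\xi_n)}+e^{2\xi_{n+1}}\big)+O(h).\end{aligned} \tag{13}$$

The reference positions are $\Lambda+\min(s,0)$ and $\max(s,0)$. All deviations are therefore at most $1+\frac12\ln2+Ch<3$, and by continuity the estimates hold throughout the step.

At the end $s=\Lambda/2+O(1)$, so Eq. (13) gives the exchange of the $\xi$'s. The main terms in Eqs. (11) and (13) are nondecreasing in time, which proves the last assertion of the lemma. Since $\theta=s+O(1)$, we also obtain, for every atom,

$$v_n=Y_n'+O(V/\mu). \tag{14}$$

*Velocities.* Consider a noncolliding bond $j$ on one half of the step. If $\sigma_j=\pm1$, Eq. (14) and $|f(q_j)|\le C\mu$ give $d\Phi(q_j)/d\tau=\sigma_jVf(q_j)+O(V)$. If $\sigma_j=0$, then $f(q_j)=O(1)$. In both cases

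$$f(q_j)=\frac{d}{d\tau}\frac{\sigma_j\Phi(q_j)}V+O(1). \tag{15}$$

At $s=0$, where $\sigma_j$ may change, $\Phi(q_j)/V=O(1/V)$. Integrating Eq. (15) shows that $p_n$ changes by $O(h)$ for every atom outside the colliding pairs.

For a colliding pair put

$$\omega=\sqrt{w^2+4\Phi(q)},\qquad P_\pm=\tfrac12(v_n+v_{n+1}\pm\omega).$$

Since $\omega^2=\Omega^2-8e^q+4$, we have $\omega=V+O(1)$. Further, $(v_n+v_{n+1})'=F-G$ and $\omega'=(w/\omega)(F+G)$. Equation (14) gives $w/\omega=-\operatorname{sgn}s+O(1/\mu)$. Hence

$$(P_+',P_-')=\begin{cases}(F,-G)+O(1),&s<0,\\(-G,F)+O(1),&s>0.\end{cases} \tag{16}$$

At both ends of the step, $\omega=|w|+2\Phi(q)/V+O(1/V)$. Integrate Eq. (16) from each end to $s=0$, using Eq. (15) for the two adjacent bonds. Up to $O(h)$ this gives

$$p_n^{\rm start}=P_+|_{s=0}=p_{n+1}^{\rm end},\qquad p_{n+1}^{\rm start}=P_-|_{s=0}=p_n^{\rm end}.$$

This is the exchange of the $\eta$'s. ∎

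The position estimates up to a given time use the bound on $g_n$ only up to that time. We will use this in a continuity argument in Sec. IV E.

### C. Moving crowdions

**Lemma 2.** Let $V$ be sufficiently large and $V\le e^\alpha$. At the first section $\tau_0=h/2$,

$$|\xi_n|+|\eta_n|\le C\,2^{-\max(n,0)}/V.$$

Before that time, chain atoms satisfy $|y_n|\le C/V$.

*Proof.* Put $d=\sup_n2^{\max(n,0)}|y_n-Y_n|$ and $b=e^{V\tau}+e^{2V\tau}$. Weighted estimates of this kind are justified by first truncating the weights at $2^N$ and then letting $N\to\infty$.

While $d\le1$, the molecule is off the substrate, because $\Lambda/2+1\le\alpha$. Also $|f(q_0)|\le Cb$, and $|f(q_n)|\le C|q_n|$ for $n\ne0$. The weighted accelerations are therefore at most $C(d+b)$. Integrating twice from the launch gives

$$\sup(d/b)\le CV^{-2}\,[1+\sup(d/b)].$$

Thus $d\le Cb/V^2\le C/V$, and the condition $d\le1$ persists until $\tau_0$.

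All forces other than $f(q_0)$ have weighted impulse $O(V^{-2})$. Since $\int|f(q_0)|\,d\tau\le C$, we have $q_0'=V+O(1)$, and so $V\int f(q_0)\,d\tau=\Phi(q_0)+O(1)$. This impulse cancels in $p_0$ and $p_1$ up to $O(1/V)$. ∎

By Lemma 1, the largest error grows by at most $Ch$ per step. Induction gives the following result.

**Proposition.** There is an absolute $\tau_*>0$ such that, for every $K$, every sufficiently large $V\le e^\alpha$, and every section $\tau_k\le\tau_*$,

$$\sup_n\big(|\xi_n|+|\eta_n|\big)\le C\tau_k. \tag{17}$$

Moreover, $y_n(\tau)\le K\Lambda+C\tau_k$ for all $n\ge1$ and $\tau\le\tau_k$.

In particular, at section $k$,

$$u_n=\begin{cases}K\alpha^{-1}\ln V+O(\tau_k/\alpha),&1\le n\le k-2K,\\ O(\tau_k/\alpha),&n\ge k+2,\end{cases} \tag{18}$$

and these atoms have velocities $O(\tau_k)$. The front advances one site per step, so its speed is $\alpha/h$.

For fixed $K$ and $V=e^{\alpha/K}$, Eq. (18) describes the crowdion of Eq. (8). By the time $\tau=1/\alpha$ it has crossed about $Ke^{\alpha/K}/\alpha^2$ sites.

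### D. Thresholds for molecules

*Proof of Eq. (7).* Suppose some chain atom has $u_n>1/2$, and take the last such $n$. Let $n+J$ be the first later atom with displacement at most $1/4$. Each of the $J-1$ atoms between them has substrate energy at least $A$. The $J$ bonds satisfy $\sum q_j>\alpha/4$. Since $\Phi(q)\ge\max(q,0)^2$, the Cauchy-Schwarz inequality gives

$$E_0+1\ge A(J-1)+\frac{\alpha^2}{16J}\ge\frac{\alpha\sqrt A}2-A.\qquad∎$$

*Proof of Theorem 1.* Fix $0<\varepsilon<1$ and take $V=\max\{e^{(\alpha/2+\varepsilon)/K},\alpha^2\}$. By Eq. (9), $Y_1\ge\alpha/2+\varepsilon$ at a section with

$$\tau_k\le(\alpha+2\varepsilon)/V+2h\le4/\alpha.$$

Equation (17) then gives $y_1>\alpha/2$ at a time $t\le4/\alpha^2$. This proves Eq. (4).

Conversely, let $K\le\alpha/(4\ln\alpha)$ and $V\le e^{(\alpha/2-\varepsilon)/K}$. By Eq. (7), a crossing requires $V^2\ge c\ln\alpha$ with $c=c(A)>0$. For such $V$ the Proposition applies and $h\to0$. For $t\le T$ it gives

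$$y_n\le\alpha/2-\varepsilon+C(\alpha T+h)<\alpha/2.$$

No crossing occurs, and Eq. (5) follows because $\varepsilon$ is arbitrary. ∎

*Proof of the rest of Theorem 3.* Let $K=\lceil3\alpha\rceil\le4\alpha$. For a large integer $j$, depending only on $A$ and $T$, put $V=j^2$, $L=jK$ and

$$X=\sum_{n\le0}u_n+\sum_{n=1}^{L}(1-n/L)\,u_n.$$

Summation by parts and the inequality $f\le3\Phi+1$ give

$$\ddot X\ge-\frac\alpha L\sum_{n=0}^{L-1}f(q_n)-2\pi A(K+L)\ge-\frac{3\alpha H}L-\alpha-2\pi A(K+L)\ge-2\alpha j^3.$$

At launch, $X=-4K$ and $\dot X=Kj^2$. After a time $K/(2\alpha j)\le2/j\le T$ we therefore have

$$\frac XK\ge-4+\frac{Kj}{4\alpha}\ge-4+\frac{3j}4. \tag{19}$$

Suppose all chain atoms have $u_n\le1$ at that time. They contribute at most $L/2$ to $X$. For the molecule, use $q\le\ln(1+\sqrt{\Phi(q)})$ and the concavity of $\ln(1+\sqrt x)$. Each of its atoms satisfies

$$u_n\le1+\frac K\alpha\ln\big(1+\sqrt{H/K}\big)\le1+4\ln(1+j^2).$$

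Thus $X/K\le j/2+1+4\ln(1+j^2)$, which contradicts Eq. (19) for large $j$. The energy used is $Kj^4/2\le2j^4\alpha$. ∎

### E. The wake of a single atom

We now prove Theorem 2. The upper bound follows from Eq. (4). For the lower bound, fix $\varepsilon>0$ and let $K=1$, $V\le e^{\alpha/2-\varepsilon}$. Constants may now depend on $A$ and $T$. By Eq. (7) we may assume $\alpha\le CV^2$. Put

$$\delta=\Lambda/\alpha,\qquad \Delta=\tfrac12-\delta\ge\varepsilon/\alpha.$$

We follow the pulse up to $\tau=\alpha T$, adjusting the reference motion after each step.

**1. Setup.** We construct new sections $\tau_k$ and speeds $V_k$, starting from $\tau_0=h/2$ and $V_0=V$. Write $\Lambda_k=\ln V_k$. In the reference state at $\tau_k$, atom $k-1$ rests at $\Lambda_k$, atom $k$ is at $\Lambda_k/2$ with speed $V_k$, and later atoms rest at 0. During step $k$, the atoms $0,\dots,k-2$ form the *wake*.

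We argue by induction and continuity under the provisional bounds

$$|V_k-V|\le\Lambda^2,\qquad |v_n|\le V^{3/4}\ \text{ in the wake}. \tag{20}$$

Both are improved in part 4. Under them, each step lasts between $h/2$ and $2h$, so at most $C\alpha/h$ steps are needed. In one step, each wake coordinate $y_n$ changes by $o(1)$.

**2. The pulse.** We claim that, uniformly in $k$:

- all errors for $n\ge k-1$ are $O(h)$ at $\tau_k$, and those of atom $k$ are at most $h$;
- $V_{k+1}=V_k+O(h)$;
- throughout step $k\ge2$,

$$y_{k-2}=\Lambda_{k-1}+O(h),\qquad v_{k-2}=O(h),\qquad q_{k-2}=O(h). \tag{21}$$

Lemma 2 starts the induction. In step $k$, apply Lemma 1 with speed $V_k$ to the atoms $n\ge\max(k-1,0)$. For $k\ge2$, include $f(q_{k-2})$ in $g_{k-1}$. Initially $q_{k-2}=O(h)$. By Eqs. (11) and (20) it stays $o(1)$, so the condition $|g_{k-1}|\le2$ persists.

End the step when $y_{k+1}=\Lambda_k/2$. Such a time exists in the interval allowed by Lemma 1, because $y_{k+1}-\Lambda_k/2=\pm1+O(h)$ at its endpoints. Set $V_{k+1}=p_{k+1}=V_k+O(h)$. Replacing $V_k$ by $V_{k+1}$ changes the reference positions and the corrected velocities by $O(h/V)$. The new moving atom thus has errors $O(h/V)$, which are below $h$.

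To control the atoms ahead, let

$$Z_k=\sup_{n\ge k+3}2^{n-k}(|y_n|+|v_n|)\quad\text{at }\tau_k.$$

During the step, $|y_n|\le3$ for $n\ge k+2$. Hence $|y_n''|\le C(|y_{n-1}|+|y_n|+|y_{n+1}|)$ for $n\ge k+3$. Gronwall's inequality and the shift of the weights give

$$Z_{k+1}\le\tfrac12e^{Ch}(Z_k+Ch).$$

So $Z_k\le Ch$ for all $k$.

The errors of atom $k+3$ at $\tau_k$ pass through only four applications of Lemma 1 before reaching the wake. They stay with that atom for two steps, are transferred to atom $k+2$ in the third, and stay there in the fourth. They therefore remain $O(h)$, with a constant independent of $k$.

It follows that Eq. (21) holds at the start of each step. During the step, $q_{k-2}$ is $o(1)$. So is $q_{k-3}$, if present, by Eq. (21) for the preceding step and Eq. (20). The force on atom $k-2$ is therefore bounded. Together with Eq. (11) for atom $k-1$, this gives Eq. (21) throughout the step and proves the claim.

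**3. Energy of the wake.** Let $\phi$ solve

$$\ddot\phi=-2\pi A\sin2\pi\phi,\qquad \phi(0)=\delta,\qquad\dot\phi(0)=0.$$

Then $|\phi|\le\delta$ and $|\dot\phi|\le C\delta$. The positive function $\psi=\frac12-\phi$ satisfies $|\ddot\psi|\le4\pi^2A\psi$. Hence $|\ddot\phi|\le C\Delta$ on $[0,T+1]$.

Atom $n$ joins the wake at $t_n=\tau_{n+2}/\alpha$. Put $\phi_n=\phi(t-t_n)$ and $z_n=u_n-\phi_n$. During step $k$ define

$$R=\frac12\sum_{n=0}^{k-2}(\dot z_n^2+z_n^2)+\sum_{n=0}^{k-3}\Phi(q_n).$$

Since $|\Lambda_k-\Lambda|/\alpha\le C\Lambda^2/(\alpha V)\le Ch$, Eq. (21) shows that $z_{k-2}$ and $\dot z_{k-2}$ are $O(h)$. Each new wake atom therefore adds $O(h^2)$ to $R$, and these jumps total $O(\alpha h)$.

Between sections,

$$\dot R=\sum_{n=0}^{k-2}\dot z_n(z_n+\rho_n)+\alpha\sum_{n=0}^{k-3}f(q_n)(\dot\phi_n-\dot\phi_{n+1})-\alpha f(q_{k-2})\dot z_{k-2}, \tag{22}$$

where $\rho_n=2\pi A\sin2\pi\phi_n-(dW/dx)(x_n)$.

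For $n\ge2$ we have $|\rho_n|\le C|z_n|$. If $x_n>0$ this is the Lipschitz bound for the sine, and if $x_n\le0$ then $|z_n|\ge1/2$. For $n=0,1$ we have $|\rho_n|\le C|z_n|+|\ddot\phi_n|$. The first sum in Eq. (22) is thus at most $C(R+\Delta^2)$.

Next, $\alpha|\dot\phi_n-\dot\phi_{n+1}|\le Ch$ and $|f|\le2\Phi+2\sqrt\Phi$. The second term is therefore at most $C(R+kh^2)$. The last term is $O(\alpha h^2)$ by Eq. (21). Since $kh^2\le C\alpha h$, Gronwall's inequality gives

$$R\le C(\Delta^2+\alpha h). \tag{23}$$

**4. Closing the provisional bounds.** From $\alpha\le CV^2$ we get $R\le CV\Lambda$. Wake velocities are then $O(\sqrt{V\Lambda})$, which improves the second bound in Eq. (20).

Because $W(x_n)\le2\pi^2Au_n^2$, the physical energy of the wake is at most $C(R+k\delta^2)\le CV\Lambda$. By part 2, the remaining energy at $\tau_{k+1}$ is $V_{k+1}^2/2+O(V)$. Conservation of $H$ gives $|V_{k+1}-V|\le C\Lambda$, which improves the first bound. The construction therefore continues up to $t=T$.

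**5. No atom crosses.** Take a wake atom $n$. There is a wake atom $m\in[n,n+\alpha]$ with $|z_m|\le\sqrt{2R/\alpha}+Ch$. If $k-2$ lies in this interval, take $m=k-2$. Otherwise take the $m$ that minimizes $|z_m|$.

Using $q\le\sqrt{\Phi(q)}$ and $|\phi_n-\phi_m|\le Ch$, we get

$$z_n\le z_m+\frac1\alpha\sum_{j=n}^{m-1}\sqrt{\Phi(q_j)}+Ch\le C\sqrt{R/\alpha}+Ch.$$

Equation (23) now yields

$$u_n\le\frac12-\Delta\Big(1-\frac C{\sqrt\alpha}\Big)+C\sqrt h. \tag{24}$$

Atoms outside the wake obey the same bound, since Lemma 1 gives $y_n\le\Lambda_k+Ch$ for them.

If $\Lambda\le\alpha/4$, then $\Delta\ge1/4$ and $h\to0$. Otherwise $h\le\alpha e^{-\alpha/4}$ and $\Delta\ge\varepsilon/\alpha$. In both cases Eq. (24) gives $u_n<1/2$ for large $\alpha$. Hence $E_1(T)\ge\frac12e^{\alpha-2\varepsilon}$, which proves Theorem 2. ∎

## V. Conclusions

For stiff Morse bonds, the prompt threshold of a $K$-atom molecule is asymptotically $\frac K2e^{\alpha/K}$. The advantage observed in [1] grows exponentially with the stiffness and extends to exponentially long molecules. The best molecule reaches the order of the lower bound set by energy conservation, and gains a factor of order $e^\alpha/\alpha$ over one atom. A match with the crowdion width is not needed for a large gain, since a dimer already gains at least $(1-o(1))\,e^{\alpha/2}/2$.

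The results are asymptotic in $\alpha$ and concern finite times. For $K\ge2$, the matching lower bound in Eq. (5) is proved only for $\alpha T\to0$. Slower processes might lower the molecular threshold further, which would strengthen the Corollary. The long-time fate of the crowdions and the extension to three dimensions remain open.
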